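\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{chernoff}{Chernoff Bound}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title{On the Erd\H{o}s--Rogers function for cliques of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{s,t}(n)$ be the largest $m$ such that every $K_t$-free graph of order $n$ has $m$ vertices spanning no $K_s$. Morris, Sahasrabudhe and Verstra\"ete recently found the order of $f_{s,s+1}(n)$ for fixed $s$, and asked how it behaves as $s\to\infty$. We show that for all $2\le s\le n$,
$$
\tfrac12\sqrt{sn}\le f_{s,s+1}(n)\le e^{C(\log s)^{4/5}}\sqrt{sn\log n},
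$$
where $C$ is an absolute constant. Thus $f_{s,s+1}(n)=(sn)^{1/2+o(1)}$ in the entire range of $s$. The same formula follows for $f_{s,t}(n)$ whenever $0<t-s=o(s)$. We also deduce that the $r$-color vertex Folkman number of $K_s$ is $(sr^2)^{1+o(1)}$, for any relative growth of $r$ and $s$.
\end{abstract}

\section{Introduction}

For a graph $G$, let $\alpha_s(G)$ be the largest size of a set of vertices that spans no copy of $K_s$. In 1962 Erd\H{o}s and Rogers~\cite{ER} began the study of
$$
f_{s,t}(n)=\min\{\alpha_s(G): |V(G)|=n \text{ and } K_t\not\subseteq G\},\qquad 2\le s<t.
$$
For $s=2$ this is the inverse of the Ramsey function. The most studied case is $t=s+1$, where one seeks a graph whose clique number is already attained inside every set of a given size.

For fixed $s$ this case is now understood. Bollob\'as and Hind~\cite{BH} observed that $f_{s,s+1}(n)=\Omega(\sqrt n)$, and Dudek and R\"odl~\cite{DR} gave the upper bound $O_s(n^{2/3})$. Wolfovitz~\cite{Wo} for $s=3$, and Dudek, Retter and R\"odl~\cite{DRR} for every fixed $s$, proved that the correct exponent is $1/2$. Mubayi and Verstra\"ete~\cite{MV} lowered the power of the logarithm in their bounds. Finally, Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} obtained $f_{s,s+1}(n)=\Theta_s(\sqrt{n\log n})$, taking the lower bound from~\cite{JMRS}.

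These results do not determine the dependence on $s$. The upper bound proved in~\cite{MSV} is
\begin{equation}\label{eq:MSV}
f_{s,s+1}(n)\le Cs^3\sqrt{n\log n}\qquad\text{for } n\ge s^C.
\end{equation}
Its authors note that $s^3$ can be lowered to $s^{3/2}\sqrt{\log s}$ with more work, and they pose the problem of determining the behavior of $f_{s,s+1}(n)$ as $s\to\infty$. Our main theorem solves this problem up to a factor $s^{o(1)}\sqrt{\log n}$, without assuming that $n$ is large compared with $s$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $2\le s\le n$,
$$
\tfrac12\sqrt{sn}\le f_{s,s+1}(n)\le e^{C(\log s)^{4/5}}\sqrt{sn\log n}.
$$
In particular, $f_{s,s+1}(n)=(sn)^{1/2+o(1)}$ as $n\to\infty$, uniformly in $s$.
\end{thm}

\noindent
The lower bound is elementary, and the content of the theorem is the upper bound. It keeps the dependence on $n$ in \eqref{eq:MSV} and replaces $s^3$ by $s^{1/2+o(1)}$. Forbidding a somewhat larger clique leads to the same answer.

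\begin{cor}\label{cor:t}
Let $n\to\infty$, and let $s=s(n)\le n$ and $t=t(n)>s$ satisfy $t/s\to1$. Then
$$
f_{s,t}(n)=(sn)^{1/2+o(1)}.
$$
\end{cor}

Growing cliques were first considered in a coloring form of the problem. The \emph{vertex Folkman number} $F(r,s)$ is the least order of a $K_{s+1}$-free graph in which every $r$-coloring of the vertices gives a monochromatic $K_s$. Folkman~\cite{Fo} proved that it is finite. For fixed $r$, Dudek and R\"odl~\cite{DRF} showed that $F(r,s)=O(s^2\log^4s)$, and H\`an, R\"odl and Szab\'o~\cite{HRS} improved this to $O(s^2\log^2s)$. Since Theorem~\ref{thm:main} holds for all $n$, it gives the joint growth in the two parameters.

\begin{cor}\label{cor:F}
There is an absolute constant $C'$ such that for all $r,s\ge2$,
$$
\tfrac1{16}\,sr^2\le F(r,s)\le e^{C'(\log s)^{4/5}}\,sr^2\log r.
$$
\end{cor}

The constructions in \cite{DR,Wo,DRR,MV,MSV} place complete $s$-partite graphs on the edges of a hypergraph. Two features make this wasteful when $s$ is large. First, an $s$-partite graph loses all its copies of $K_s$ when a fraction $1/s$ of its vertices is deleted. Second, a union of $s-1$ independent sets contains no $K_s$, so the independent sets must be about $s$ times smaller than the bound we are aiming for.

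We deal with the first difficulty by constructing a $K_{s+1}$-free graph $J$ which is a union of $s^{o(1)}$ cliques, and which still contains $K_s$ after the deletion of any $s^{1-o(1)}$ vertices. Section~\ref{sec:P} provides the underlying set system, and Section~\ref{sec:J} turns it into the graph $J$. We deal with the second difficulty by replacing each vertex of the hypergraph by a clique of order $s^{1-o(1)}$. A set of vertices may be spread thinly over many of these cliques, so the hypergraph has to work at many scales at once. It is constructed in Section~\ref{sec:H}, and Section~\ref{sec:proofs} combines it with $J$.

Logarithms are natural unless a base is shown, and the constants implicit in $O(\cdot)$ are absolute.

\section{The Set System}\label{sec:P}

We need many sets $\Omega_z$, each divided into parts. Two points in a common part should determine $z$, and no small set should contain a whole part of every $\Omega_z$. For the first requirement we use spheres, following Behrend~\cite{Be} and Ruzsa and Szemer\'edi~\cite{RS}. The second is a property of Kakeya type, similar to the one used for mergers in~\cite{DW}. We obtain it by shifting each coordinate by a random function of the earlier coordinates of $z$.

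\begin{lem}\label{lem:P}
Let $a$ be a sufficiently large integer and $L=a^5$. There are a set $\Omega$ partitioned into $L$ levels, an index set $\cZ$, an integer $\sigma$, a number $\Lambda=e^{O(a^2)}$, and parts $P(z,u)\subseteq\Omega$ for $z\in\cZ$ and $u\in[\sigma]$, such that, with $\Omega_z=\bigcup_uP(z,u)$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:size} $2^{a^3/2}\le\sigma\le|\cZ|=2^{a^3}$ and $|\Omega|\le\sigma e^{O(a^2\log a)}$;
\item\label{P:part} Every part has exactly one point in each level, and for fixed $z$ the parts $P(z,u)$ are pairwise disjoint;
\item\label{P:RS} If two distinct points of $P(z,u)$ lie in $\Omega_{z'}$, then $z'=z$;
\item\label{P:K} For every $Y\subseteq\Omega$, at most $\Lambda|Y|$ indices $z$ satisfy $P(z,u)\subseteq Y$ for some $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=[2^a]^a\subseteq\mathbb Z^a$. The squared length of a vector in $Z$ takes at most $a4^a$ values, so some set $S\subseteq Z$ with $|S|\ge2^{a^2-3a}$ lies on a sphere. Let
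$$
X=[(L+1)2^a]^a\qquad\text{and}\qquad Q=|X|=(L+1)^a2^{a^2},
$$
and fix an arbitrary abelian group operation $\oplus$ on the set $X$. Put $\cZ=Z^a$ and $\Omega=[L]\times X^a$, where the level of a point is its entry in $[L]$. Put $\sigma=|S|^a$ and identify $[\sigma]$ with $S^a$. Then \ref{P:size} holds.

For $c\in[L]$ and $i\in[a]$, choose independent uniformly random functions $g_{c,i}:Z^{i-1}\to X$. For $z\in Z^a$ and $u\in S^a$, let $P(z,u)$ consist of the $L$ points
$$
p(z,u,c)=(c,x_1,\dots,x_a),\qquad x_i=(u_i+cz_i)\oplus g_{c,i}(z_1,\dots,z_{i-1}),
$$
where $u_i+cz_i\in X$ is computed in $\mathbb Z^a$. For fixed $z$ and $c$ the point determines $u$, which gives \ref{P:part}. We show that \ref{P:RS} always holds and that \ref{P:K} holds with probability $1-o(1)$.

\emph{\ref{P:RS}:} Suppose that $p(z,u,c)=p(z',v,c)$ and $p(z,u,c')=p(z',v',c')$ with $c\ne c'$ and $z\ne z'$. Let $i$ be the first index with $z_i\ne z_i'$. The shifts in coordinate $i$ cancel, so
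$$
u_i,\qquad v_i=u_i+c(z_i-z_i'),\qquad v_i'=u_i+c'(z_i-z_i')
$$
are three distinct collinear points of a sphere. This is impossible.

\emph{\ref{P:K}:} The \emph{$i$-prefix} of a point $(c,x_1,\dots,x_a)$ is $(c,x_1,\dots,x_i)$. For $i\in[a]$, call a set $W$ of $i$-prefixes \emph{thin} if every $(i-1)$-prefix has at most $Q/L$ extensions in $W$. Say that $W$ \emph{catches} $(z_1,\dots,z_{i-1})$ if, for some $z_i$ and $u_1,\dots,u_i$, the $i$-prefix of $p(z,u,c)$ lies in $W$ for at least $a^4$ values of $c$.

Fix a thin set $W$ and condition on the functions $g_{c,l}$ with $l<i$. For given $z_1,\dots,z_i$ and $u_1,\dots,u_i$, the $L$ prefixes lie in $W$ independently, each with probability at most $1/L$. Hence a given sequence $(z_1,\dots,z_{i-1})$ is caught with probability at most
$$
Q^{a+1}\binom L{a^4}L^{-a^4}\le\frac{Q^{a+1}}{(a^4)!},
$$
and these events are independent for different sequences. The probability that, for some $i$, some nonempty thin set $W$ catches at least $|W|$ sequences is therefore at most
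$$
a\sum_{M\ge1}\left(LQ^a\cdot Q^a\cdot\frac{Q^{a+1}}{(a^4)!}\right)^M=o(1),
$$
since $\log Q=O(a^2)$. Fix functions for which every thin set $W$ catches at most $|W|$ sequences.

Let $\Lambda=aL^aQ$ and $Y\subseteq\Omega$. We may assume $|Y|<(Q/L)^a$, as otherwise $\Lambda|Y|\ge|\cZ|$. Call an $i$-prefix \emph{rich} if it has at least $(Q/L)^{a-i}$ extensions in $Y$. No $0$-prefix is rich, and every point of $Y$ is a rich $a$-prefix. Let $W_i$ be the set of rich $i$-prefixes whose $(i-1)$-prefix is not rich. Then $W_i$ is thin, $|W_i|\le|Y|(L/Q)^{a-i}$, and every point of $Y$ has a prefix in some $W_i$.

If $P(z,u)\subseteq Y$, then the same $i$ serves for at least $L/a=a^4$ points of this part, so $W_i$ catches $(z_1,\dots,z_{i-1})$. The number of such $z$ is at most $\sum_{i=1}^a|W_i|Q^{a-i+1}\le\Lambda|Y|$.
\end{proof}

We will use a power of this system. For $z\in\cZ^j$ and $u\in[\sigma]^j$, define the \emph{product part} $P(z,u)=P(z_1,u_1)\times\dots\times P(z_j,u_j)\subseteq\Omega^j$.

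\begin{lem}\label{lem:power}
For every $Y\subseteq\Omega^j$, at most $\Lambda^j|Y|$ indices $z\in\cZ^j$ satisfy $P(z,u)\subseteq Y$ for some $u$.
\end{lem}

\begin{proof}
Put $Y_0=Y$. Let $Y_i\subseteq\cZ^i\times\Omega^{j-i}$ consist of the tuples $(z_1,\dots,z_i,p_{i+1},\dots,p_j)$ for which there is $u_i$ with
$$
(z_1,\dots,z_{i-1},p,p_{i+1},\dots,p_j)\in Y_{i-1}\qquad\text{for all }p\in P(z_i,u_i).
$$
Applying \ref{P:K} with all entries but the $i$-th fixed gives $|Y_i|\le\Lambda|Y_{i-1}|$. If $P(z,u)\subseteq Y$, then $z\in Y_j$.
\end{proof}

\section{The Graph $J$}\label{sec:J}

The following graph takes the place of the complete $s$-partite graph.

\begin{lem}\label{lem:J}
For every $s\ge2$ there are an integer $K=e^{O((\log s)^{4/5})}$ and a graph $J$ such that:
\begin{enumerate}[label=(J\arabic*)]
\item\label{J:free} $J$ is $K_{s+1}$-free;
\item\label{J:cover} $V(J)$ can be partitioned into at most $K$ cliques;
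\item\label{J:robust} Deleting fewer than $s/K$ vertices from $J$ always leaves a copy of $K_s$.
\end{enumerate}
\end{lem}

The intended cliques fix one $z\in\cZ^j$ and select points from its product parts. Each vertex will carry a single coordinate of $z$ and use it to test the other vertices, in the spirit of the graphs of Feige, Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS}. A coloring with slightly more than $s$ colors will bound the cliques that leave some coordinate untested.

\begin{proof}[Proof of Lemma~\ref{lem:J}]
For bounded $s$ we can take $J=K_s$ and $K=s$, so let $s$ be large. Apply Lemma~\ref{lem:P} with $a=\lceil(\log s)^{1/4}\rceil$, and let $j$ be the least integer with $\sigma^j>s$. By \ref{P:size},
$$
2\le j=O(a),\qquad|\cZ|^j>s,\qquad|\Omega^j|\le se^{O(a^3\log a)}\le s^2.
$$

We first choose the colors, by the standard random construction of a concentrator~\cite{Pi}. Let $s'=\lfloor s/(j-1)\rfloor$, $b=\lceil|\Omega^j|/s'\rceil$ and $D=\lceil12j\log s\rceil$. For each $\nu\in[D]$ independently, take a uniformly random injection $\Omega^j\to[s']\times[b]$, and let $\kappa_\nu:\Omega^j\to[s']$ be its first entry. Each $\kappa_\nu$ takes every value at most $b$ times. If $l\le\lceil s/j\rceil$, then $(l-1)/s'\le1-1/(2j)$. So the probability that, for some such $l$, there are $l$ points receiving fewer than $l$ colors in total is at most
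$$
\sum_{l\ge1}\left(s^2\cdot s\cdot e^{-D/(2j)}\right)^l<1.
$$
By Hall's theorem we may fix the maps so that the following holds.
\begin{enumerate}[label=(C)]
\item\label{C} In any set of at most $\lceil s/j\rceil$ points of $\Omega^j$, each point $p$ can be given a number $\nu(p)\in[D]$ so that the colors $\kappa_{\nu(p)}(p)$ are distinct.
\end{enumerate}

Next write $s=s_1+\dots+s_j$ with $1\le s_i\le\lceil s/j\rceil$. By expanding $s_i$ in base $\sigma$, we can partition the first $s_i$ elements of $[\sigma]^j$ in lexicographic order into at most $j$ boxes $R=R_1\times\dots\times R_j$. Let $\cR_i$ be this family of boxes.

Consider tuples $v=(i,R,\zeta,p,\nu)$ with $i\in[j]$, $R\in\cR_i$, $\zeta\in\cZ$, $p\in\Omega^j$ and $\nu\in[D]$. We call $i$ the \emph{type} of $v$, $p$ its \emph{point}, and $\kappa_\nu(p)$ its \emph{color}. Say that $v$ \emph{accepts} $v'=(i',R',\zeta',p',\nu')$ if
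$$
p'_i\in P(\zeta,u)\quad\text{for some }u\in R'_i.
$$
The vertices of $J$ are the tuples that accept themselves. Two vertices of different types are adjacent if they accept each other. Two vertices of the same type are adjacent if they accept each other, their colors differ, and no product part contains both of their points.

\emph{\ref{J:free}:} A clique has at most $s'$ vertices of each type. If it misses a type, its size is at most $(j-1)s'\le s$. Otherwise, choose one of its vertices of each type $i$, and let $z_i$ be the entry $\zeta$ of that vertex. Every vertex $(i',R',\zeta',p',\nu')$ of the clique is accepted by all the chosen vertices, so $p'\in P(z,u)$ for some $u\in R'$. Distinct vertices of the same type give distinct $u$. The clique therefore has at most $s_i$ vertices of type $i$, and at most $s$ in total.

\emph{\ref{J:cover}:} Sort the vertices into classes according to $i$, $R$, $\zeta$, $\nu$ and the levels of $p_1,\dots,p_j$. Two vertices in the same class accept each other. Their points are distinct and have the same levels, so by \ref{P:part} they lie in no common product part. Hence they are adjacent unless their colors agree, and each class splits into at most $b$ cliques. The total number of cliques is at most $j^2|\cZ|DL^jb=e^{O(a^3\log a)}$.

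\emph{\ref{J:robust}:} Delete fewer than $s/\Lambda^j$ vertices, and let $Y$ be the set of their points. As $|\cZ|^j>s$, Lemma~\ref{lem:power} gives $z\in\cZ^j$ for which we can choose a point $p^u\in P(z,u)\setminus Y$ for every $u\in[\sigma]^j$. For each $i\in[j]$, $R\in\cR_i$ and $u\in R$, take a vertex $(i,R,z_i,p^u,\nu)$. By \ref{C} we can choose the numbers $\nu$ so that vertices of the same type have distinct colors. None of these $s$ vertices was deleted, and they all accept each other.

It remains to check that for $u\ne u'$ no product part $P(z^*,u^*)$ contains both $p^u$ and $p^{u'}$. Suppose that one does, and pick $l$ with $u_l\ne u'_l$. Then $p^u_l$ and $p^{u'}_l$ are distinct points of $P(z^*_l,u^*_l)$ that lie in $\Omega_{z_l}$. By \ref{P:RS} we have $z_l^*=z_l$, and then \ref{P:part} gives $u_l=u^*_l=u'_l$, a contradiction. So our vertices form a copy of $K_s$.

Since $\Lambda^j=e^{O(a^3)}$, we may take $K=e^{O(a^3\log a)}=e^{O((\log s)^{4/5})}$.
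\end{proof}

\section{The Hypergraph $H$}\label{sec:H}

We now construct the hypergraph on which copies of $J$ will be placed. Its edges are called \emph{blocks}, and repeated blocks are allowed.

\begin{lem}\label{lem:H}
Let $T$ be a sufficiently large integer, and let $N\ge2$, $h\ge1$ and $d\ge T^2\log(2N)$ be integers. There are a positive integer $k$, a hypergraph $H$ on a set $V$ with $N/2\le|V|\le N$, and for every block $B$ a labeling $\chi_B:B\to[T]$ and a graph $\Gamma_B$ on $B$, such that, with $\Gamma=\bigcup_B\Gamma_B$:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:lin} No edge of $\Gamma_B$ is contained in a block other than $B$;
\item\label{H:many} For every $M\in[h]$ and $U\in\binom V{Mk}$, there are at least $kd/T^4$ blocks $B$ for which $\Gamma_B[U\cap B]$ contains a clique with $TM$ vertices of each label;
\item\label{H:small} $k\le T^4d^2\sqrt N$, and every clique of $\Gamma$ with more than $4d^2$ vertices is a clique of some $\Gamma_B$;
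\item\label{H:large} If $N\ge(dh)^{1000}$, then $k\le T^4\sqrt{dN}$, and every clique of $\Gamma$ with more than one vertex is a clique of some $\Gamma_B$.
\end{enumerate}
\end{lem}

For \ref{H:large} we overlay two random blow-ups and delete the edge of the minority color from each mixed triangle. This idea is due to Hefty, Horn, King and Pfender~\cite{HHKP}, and was adapted to blocks in~\cite{MSV}. The additional feature we need is that the cliques in \ref{H:many} grow linearly with $|U|$.

In this section $o(1)$ refers to $T\to\infty$. We use the following standard estimates (see~\cite{JLR}).

\begin{chernoff}
If $X$ is binomial with mean $\mu$, then $\Pr(X\le\mu/2)\le e^{-\mu/8}$, $\Pr(X\ge2\mu)\le e^{-\mu/3}$, and $\Pr(X\ge\tau)\le(e\mu/\tau)^\tau$ for $\tau\ge\mu$.
\end{chernoff}

Let $q$ be a positive integer, to be chosen below, and put $m=dq$ and $k=288T^3q$. A \emph{random line system} on a set $P$ is a sequence of subsets $\ell_1,\dots,\ell_m$ of $P$, called lines. Each point belongs to each line with probability $1/q$, and then receives a uniform label from $[T]$ on that line, all choices being independent. A point is \emph{spoiled} if it lies on two lines that share a second point. A given point is spoiled with probability at most $|P|m^2/q^4=|P|d^2/q^2$.

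\begin{lem}\label{lem:greedy}
Let $M$ be a positive integer, and let $U\subseteq P$ have size $u=8T^3qM$. For $j\in[m]$, let $F_j$ be a graph on $U$ determined by $\ell_1,\dots,\ell_{j-1}$. Call $j$ \emph{bad} if $F_j$ has at most $qu/4$ edges, but $U\cap\ell_j$ contains no independent set of $F_j$ with $TM$ points of each label. Then at least $m/2$ indices are bad with probability at most $(2N)^{-10u}$.
\end{lem}

\begin{proof}
Condition on the earlier lines and their labels, and suppose that $F_j$ has at most $qu/4$ edges. At least $u/2$ points have degree at most $q$ in $F_j$. Go through them in order, collecting first $TM$ points of $\ell_j$ with label $1$, then $TM$ with label $2$, and so on. Skip any point adjacent to one already collected. Each point that we examine is collected with probability $1/(qT)$, independently of the past. At most $T^2Mq\le u/4$ points are skipped, so the procedure fails only if the first $u/4$ trials give fewer than $T^2M$ successes. The mean number of successes in $u/4$ trials is $2T^2M$, so $j$ is bad with conditional probability at most $e^{-T^2M/4}$. The probability in the lemma is thus at most
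\[
2^me^{-T^2Mm/8}\le e^{-T^2Mm/16}=e^{-ud/(128T)}\le(2N)^{-10u}.\qedhere
\]
\end{proof}

This bound allows a union bound over all $M$ and all subsets of an $N$-element set. Note also that $m/2\ge kd/T^4$.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
\emph{Case 1: $N<(dh)^{1000}$.} Let $q=\lceil d^2\sqrt N\rceil$, so that $k\le T^4d^2\sqrt N$, and take a random line system on $N$ points. With probability $1-o(1)$, at most $N/2$ points are spoiled, every point lies on at most $2d$ lines, and every set in Lemma~\ref{lem:greedy} has fewer than $m/2$ bad indices when all $F_j$ are empty. Let $V$ be the set of unspoiled points. The blocks are the labeled lines restricted to $V$, and each $\Gamma_B$ is complete. Then \ref{H:lin} and \ref{H:many} hold.

Consider a clique contained in no block. For any block $B$, a vertex of the clique outside $B$ is joined to those inside $B$ by distinct blocks, so the clique has at most $2d$ vertices in $B$. The blocks through one of its vertices cover all the others. Hence the clique has at most $4d^2$ vertices, which proves \ref{H:small}.

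\medskip
\emph{Case 2: $N\ge(dh)^{1000}$.} Let $q=\lceil\sqrt{TdN}\rceil$, $N_0=\lceil N^{0.9}\rceil$ and $\beta=4N/q$. Then $k\le T^4\sqrt{dN}$, and
\begin{equation}\label{eq:par}
d\le N^{0.001},\qquad m\le N,\qquad hk\le N^{0.51},\qquad\beta\ge N^{0.49},\qquad d\beta\le4q/T.
\end{equation}
For each color $i\in\{1,2\}$, independently take a set $P_i$ of $N_0$ points, a uniformly random map $\pi_i:[N]\to P_i$, and a random line system on $P_i$. A vertex $x\in[N]$ \emph{lies over} a line $\ell$ of color $i$ if $\pi_i(x)\in\ell$. With probability $1-o(1)$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Every point has at most $2N/N_0$ preimages and lies on at most $2d$ lines, and every line has at most $2N_0/q$ points. In particular, at most $\beta$ vertices lie over any line.
\item\label{b} At most $N/2$ vertices have a spoiled image in either color.
\item\label{c} For $u\le N^{0.51}$, any $9u$ vertices have at least $u$ distinct images under $\pi_1$ or under $\pi_2$.
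\item\label{d} For disjoint families $\cS,\cS'$ of lines of one color,
$$
\sum_{\ell\in\cS'}\Big|\ell\cap\bigcup\cS\Big|\le50(|\cS|+|\cS'|)+N^{-0.05}|\cS||\cS'|.
$$
In particular, two distinct lines share at most $101$ points.
\end{enumerate}
Indeed, \ref{a} follows from the Chernoff bound, and \ref{b} from Markov's inequality since $N_0d^2/q^2=o(1)$. Property \ref{c} fails with probability at most
$$
\sum_uN_0^{2u}\binom N{9u}\left(\frac u{N_0}\right)^{18u}\le\sum_u\left(N^2\Big(\frac{Nu}{N_0^2}\Big)^9\right)^u=o(1).
$$
For \ref{d}, fix nonempty families and condition on the lines of $\cS$, assuming that they have the sizes allowed by \ref{a}. The left side is binomial with mean at most $N^{-0.1}|\cS||\cS'|$. It exceeds the right side with probability at most $(eN^{-0.05})^{50(|\cS|+|\cS'|)}\le N^{-2(|\cS|+|\cS'|)}$, which suffices for a union bound.

Two vertices $x,y$ are \emph{linked} by lines $\ell,\ell'$ of the same color if $x$ lies over $\ell$, $y$ lies over $\ell'$, and $\ell\cap\ell'\ne\emptyset$. We allow $\ell=\ell'$. Let $V$ be the set of vertices with no spoiled image. The $j$-th line of color $i$ gives a block $B$, consisting of the vertices of $V$ over that line, with the labels of their images. Join $x,y\in B$ in $\Gamma_B$ if $\pi_i(x)\ne\pi_i(y)$ and $x,y$ are linked neither by lines of the other color nor by lines among the first $j-1$ of color $i$.

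\emph{\ref{H:lin}:} The ends of an edge of $\Gamma_B$ cannot lie in a block of the other color, as they would be linked by its line. They cannot lie in a second block of the same color, as their images would be spoiled.

\emph{\ref{H:small} and \ref{H:large}:} If two edges of a triangle belong to one block, then so does the third, by \ref{H:lin}. Suppose that the three edges belong to different blocks. Choose the edge of the minority color if both colors occur, and the edge whose line comes last otherwise. Its ends are linked by the other two lines, contrary to the definition of $\Gamma_B$. Hence all edges of a clique belong to a single block.

\emph{\ref{H:many}:} We first bound the number of linked pairs.

\begin{claim}
Fix a color. Every set $U\subseteq[N]$ with $N^{0.5}\le|U|\le N^{0.51}$ has a subset $U'$ of size at least $|U|/2$ in which $O(d\beta|U|)$ pairs are linked in that color.
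\end{claim}

To prove the claim, let the weight $x_\ell$ of a line be the number of vertices of $U$ over it. Consider any family of lines with weights at most $x$ and total weight $\Sigma$. Summing over pairs of lines in this family, we have
\begin{equation}\label{eq:weights}
\sum_{\ell\cap\ell'\ne\emptyset}x_\ell x_{\ell'}=O\big(dx\Sigma+dN^{-0.05}\Sigma^2\big).
\end{equation}
Indeed, the terms with $\ell=\ell'$ contribute at most $x\Sigma$. Split the family in two so that at least half of the remaining sum comes from pairs on different sides. Let $\cS_i$ and $\cS_i'$ be the lines of weight at least $i$ on the two sides. By \ref{a}, the number of intersecting pairs in $\cS_i\times\cS'_{i'}$ is at most $2d$ times the bound in \ref{d}. Summing over $1\le i,i'\le x$ gives \eqref{eq:weights}. Since $\Sigma\le2d|U|$, the second term of \eqref{eq:weights} is always $O(d\beta|U|)$, by \eqref{eq:par}.

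Call a line \emph{heavy} if its weight exceeds $\beta/d$, and \emph{light} otherwise. By \eqref{eq:weights}, $O(d\beta|U|)$ pairs of $U$ are linked by two light lines. There are at most $2d^2|U|/\beta\le N^{0.03}$ heavy lines, and at most $202N^{0.1}$ vertices lie over both of any two distinct lines. So the heavy lines have total weight at most $|U|+202N^{0.16}\le2|U|$. By \eqref{eq:weights} again, $O(d\beta|U|)$ pairs of $U$ are linked by two heavy lines.

It remains to consider one heavy and one light line. If at least half of the vertices of $U$ lie over no heavy line, we take these vertices as $U'$ and are done. Otherwise let $U'$ consist of the vertices of $U$ over heavy lines. Call a light line \emph{exceptional} if it meets more than $102$ heavy lines. Such a line has more than $102$ points on heavy lines, or contains a point common to two heavy lines. By \ref{d} at most $N^{0.03}$ light lines are of the first kind, and at most $202dN^{0.06}$ are of the second. At most $202N^{0.13}$ vertices of $U'$ lie over any one light line. Thus at most $N^{0.2}$ vertices of $U'$ lie over exceptional lines, and these belong to at most $\beta|U|$ pairs. Any other vertex of $U'$ lies over at most $2d$ light lines, which together meet at most $204d$ heavy lines. This accounts for at most $204d\beta|U|$ further pairs and proves the claim.

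Now fix a color $i$, and condition on $\pi_1$, $\pi_2$ and the lines of the other color. Apply Lemma~\ref{lem:greedy} to every set of $u=8T^3qM$ vertices on which $\pi_i$ is injective, identified with its image. Take as $F_j$ the graph of pairs linked in the other color or by lines among the first $j-1$ of color $i$. With probability $1-o(1)$, for both colors and all $M$, every such set has fewer than $m/2$ bad indices. Fix an outcome with this property that also satisfies \ref{a}--\ref{d}.

Let $M\in[h]$, and let $U\subseteq V$ have size $Mk=36u$. Apply the claim once for each color, and then apply \ref{c}. We obtain $u$ vertices of $U$ on which some $\pi_i$ is injective, and among which the number of linked pairs is $O(d\beta u)=O(qu/T)$. For large $T$ this is at most $qu/4$. Each of the at least $m/2$ indices that are not bad therefore gives a block as required in \ref{H:many}.
\end{proof}

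\section{Proof of Theorem \ref{thm:main} and Its Corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, let $G$ be a $K_{s+1}$-free graph of order $n$, and let $\alpha=\alpha_s(G)\ge s-1$. Neighborhoods contain no $K_s$, so all degrees are at most $\alpha$. Divide the vertices into $p=\lfloor\alpha/(s-1)\rfloor+1\le4\alpha/s$ classes with as few edges inside classes as possible. Every vertex has at most $\alpha/p<s-1$ neighbors in its own class, so no class contains $K_s$. Hence $n\le p\alpha\le4\alpha^2/s$.

For the upper bound, take $J$ and $K$ from Lemma~\ref{lem:J}. By increasing $K$, we may assume that $T=16K^4$ is as large as any absolute constant we need. Let $h$ be the largest power of $2$ not exceeding $\max\{1,s/(2K^2)\}$, so that $s/(4K^2)\le h\le s$. Cut the cliques in \ref{J:cover} into \emph{pieces} of exactly $h$ vertices, leaving at most $K(h-1)\le s/(2K)$ vertices unused. Since $|V(J)|\le Ks$, there are at most $4K^3\le T$ pieces. List them all as $W_1,\dots,W_T$, with repetitions. Put $\varepsilon=1/(4K^2)=T^{-1/2}$. As $s/(2K)+\varepsilon Ks<s/K$, property \ref{J:robust} implies the following.
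\begin{enumerate}[label=(W)]
\item\label{W} A subset of $V(J)$ that misses at most $\varepsilon h$ vertices of each $W_i$ contains a copy of $K_s$.
\end{enumerate}

Let $d=\lceil T^5\log n\rceil$. We choose an integer $1\le w\le h$, and apply Lemma~\ref{lem:H} with $N=\lceil2n/w\rceil\le3n/w$.

If $n\ge h(dh)^{1000}$, take $w=h$. Then \ref{H:large} applies, and $hk\le T^4\sqrt{3dsn}$.

Otherwise $\log n=O(\log s)$, and hence $d=e^{O((\log s)^{4/5})}$. If $s<4d^2$, then $s$ and $n$ are bounded by an absolute constant, and the theorem holds for large $C$. So we may take $w=\min\{h,\lfloor s/(4d^2)\rfloor\}\ge1$. Then $s/w=e^{O((\log s)^{4/5})}$, and \ref{H:small} gives $hk\le sT^4d^2\sqrt{3n/w}$.

In both cases,
\begin{equation}\label{eq:hk}
2hk\log_2(2h)\le e^{O((\log s)^{4/5})}\sqrt{sn\log n},
\end{equation}
and every clique of $\Gamma$ with more than $s/w$ vertices is a clique of some $\Gamma_B$.

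We now define a random graph $G$. Replace each $x\in V$ by a clique $C_x$ on $w$ vertices, called a \emph{cell}. This gives between $n$ and $3n$ vertices. For every block $B$ and every $x\in B$, independently choose a uniformly random injection $C_x\to W_{\chi_B(x)}$. For fixed $B$ these injections form a map $\psi_B:\bigcup_{x\in B}C_x\to V(J)$. For each edge $xx'$ of $\Gamma_B$, join $v\in C_x$ to $v'\in C_{x'}$ if $\psi_B(v)\psi_B(v')$ is an edge of $J$. By \ref{H:lin}, the edges between two cells are governed by at most one block.

The graph $G$ is always $K_{s+1}$-free. Indeed, a copy of $K_{s+1}$ would meet more than $s/w$ cells. These cells would form a clique of $\Gamma$, and hence of some $\Gamma_B$. Then $\psi_B$ would map the copy injectively to a clique of $J$, contradicting \ref{J:free}.

Call a set $A\subseteq V(G)$ \emph{uniform} if, for some divisor $M$ of $h$, it consists of exactly $h/M$ vertices from each of $Mk$ cells. Every set of at least $2hk\log_2(2h)$ vertices contains a uniform set. To see this, note that for some $y\in\{1,2,4,\dots,h\}$, at least $2hk$ of its vertices lie in cells that it meets in at least $y$ and fewer than $2y$ vertices. There are at least $(h/y)k$ such cells.

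Fix a uniform set $A$. By \ref{H:many} there are at least $kd/T^4$ blocks $B$ for which we can fix a clique of $\Gamma_B$, formed by cells that meet $A$, with $TM$ cells of each label. Let $A_B$ be the part of $A$ in these cells. The image $\psi_B(A_B)$ avoids a given set of more than $\varepsilon h$ vertices of $W_i$ with probability at most
$$
(1-\varepsilon)^{(h/M)\cdot TM}\le e^{-h\sqrt T}.
$$
So the image satisfies the hypothesis of \ref{W}, except with probability at most $T2^he^{-h\sqrt T}\le e^{-h}$. When it does, take a copy of $K_s$ in the image and choose a preimage in $A_B$ of each of its vertices. These preimages form a copy of $K_s$ in $G$.

The maps $\psi_B$ are independent, so $G[A]$ is $K_s$-free with probability at most $e^{-hkd/T^4}\le n^{-Thk}$. There are at most $(3n)^{hk}<n^{Thk}$ uniform sets. Hence, for some outcome, every uniform set contains $K_s$, and $\alpha_s(G)<2hk\log_2(2h)$. By \eqref{eq:hk}, any induced subgraph of $G$ of order $n$ gives the upper bound.
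\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:t}]
The upper bound follows from $f_{s,t}(n)\le f_{s,s+1}(n)$. For the lower bound, let $G$ be $K_t$-free of order $n$, and put $l=t-s<s$ and $\alpha=\alpha_s(G)$. We may assume $\alpha<n$. The common neighborhood of a copy of $K_l$ contains no $K_s$, so $G$ has at most $n^l\alpha^{s-l}/s!$ copies of $K_s$. Any $\alpha+1$ vertices contain a copy, so there are at least $\binom ns/\binom{\alpha+1}s\ge(n/(2\alpha))^s$ copies. Therefore
$$
\alpha^{2s-l}\ge\Big(\frac s{2e}\Big)^sn^{s-l},
$$
and $l=o(s)$ gives $\alpha\ge(sn)^{1/2-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
Let $x=e^{2C(\log s)^{4/5}}sr^2$ and $n=\lceil3x\log x\rceil$. Then $n>x\log n$, so Theorem~\ref{thm:main} gives a $K_{s+1}$-free graph $G$ of order $n$ with $\alpha_s(G)<n/r$. In any $r$-coloring of $G$, the largest color class contains $K_s$. This proves the upper bound.

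Conversely, let $G$ be any $K_{s+1}$-free graph of order $n$. While $n'\ge s$ vertices are uncolored, give a new color to a $K_s$-free set of at least $\frac12\sqrt{sn'}$ of them. Each step lowers $\sqrt{n'}$ by at least $\frac14\sqrt s$, and one more color suffices at the end. So $4\sqrt{n/s}+1$ colors are enough to avoid a monochromatic $K_s$. If $r$ colors are not enough, then $n\ge sr^2/16$.
\end{proof}

\section{Concluding Remarks}

The two bounds in Theorem~\ref{thm:main} differ by two factors. The factor $e^{C(\log s)^{4/5}}$ comes from Lemma~\ref{lem:J}, since the rest of the proof loses only a fixed power of $K\log s$. Any improvement of that lemma would therefore carry over to all $n$. The factor $\sqrt{\log n}$ is needed when $s$ is fixed~\cite{MSV}, but we have not been able to combine it with $\sqrt s$ in a single lower bound. In particular, if $n\to\infty$ first, we show that the coefficient of $\sqrt{n\log n}$ is at most $s^{1/2+o(1)}$, but not that it is at least this large.

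\begin{que}
Is $f_{s,s+1}(n)=\Theta\big(\sqrt{sn\log(2n/s)}\big)$ for all $2\le s\le n$, with absolute constants?
\end{que}

Corollary~\ref{cor:t} requires $s\to\infty$. For fixed $t\ge s+2\ge5$ the exponent of $f_{s,t}(n)$ is still unknown (see \cite{JS,BJS} for upper bounds), and our method does not address it.

\begin{thebibliography}{99}

\bibitem{Be} F.~Behrend, {\em On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BH} B.~Bollob\'as and H.~Hind, {\em Graphs without large triangle free subgraphs}, Discrete Math. \textbf{87} (1991), 119--131.

\bibitem{BJS} D.~Brada\v{c}, O.~Janzer, and R.~Sarkar, {\em On the asymptotics of the Erd\H{o}s--Rogers function}, arXiv:2609.37987.

\bibitem{DRR} A.~Dudek, T.~Retter, and V.~R\"odl, {\em On generalized Ramsey numbers of Erd\H{o}s and Rogers}, J. Combin. Theory Ser. B \textbf{109} (2014), 213--227.

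\bibitem{DRF} A.~Dudek and V.~R\"odl, {\em An almost quadratic bound on vertex Folkman numbers}, J. Combin. Theory Ser. B \textbf{100} (2010), 132--140.

\bibitem{DR} A.~Dudek and V.~R\"odl, {\em On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers}, Combinatorica \textbf{31} (2011), 39--53.

\bibitem{DW} Z.~Dvir and A.~Wigderson, {\em Kakeya sets, new mergers, and old extractors}, SIAM J. Comput. \textbf{40} (2011), 778--792.

\bibitem{ER} P.~Erd\H{o}s and C.~Rogers, {\em The construction of certain graphs}, Canad. J. Math. \textbf{14} (1962), 702--707.

\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy, {\em Interactive proofs and the hardness of approximating cliques}, J. ACM \textbf{43} (1996), 268--292.

\bibitem{Fo} J.~Folkman, {\em Graphs with monochromatic complete subgraphs in every edge coloring}, SIAM J. Appl. Math. \textbf{18} (1970), 19--24.

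\bibitem{HRS} H.~H\`an, V.~R\"odl, and T.~Szab\'o, {\em Vertex Folkman numbers and the minimum degree of minimal Ramsey graphs}, SIAM J. Discrete Math. \textbf{32} (2018), 826--838.

\bibitem{HHKP} Z.~Hefty, P.~Horn, D.~King, and F.~Pfender, {\em Improving $R(3,k)$ in just two bites}, preprint, 2025.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, {\em Random Graphs}, Wiley, New York, 2000.

\bibitem{JS} O.~Janzer and B.~Sudakov, {\em Improved bounds for the Erd\H{o}s--Rogers $(s,s+2)$-problem}, arXiv:2307.05441.

\bibitem{JMRS} G.~Joret, P.~Micek, B.~Reed, and M.~Smid, {\em Tight bounds on the clique chromatic number}, Electron. J. Combin. \textbf{28} (2021).

\bibitem{MSV} R.~Morris, J.~Sahasrabudhe, and J.~Verstra\"ete, {\em On the Erd\H{o}s--Rogers function}, arXiv:2607.16118.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, {\em On the order of the classical Erd\H{o}s--Rogers functions}, Bull. Lond. Math. Soc. \textbf{57} (2025).

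\bibitem{Pi} M.~Pinsker, {\em On the complexity of a concentrator}, 7th International Teletraffic Congress, Stockholm, 1973.

\bibitem{RS} I.~Ruzsa and E.~Szemer\'edi, {\em Triple systems with no six points carrying three triangles}, in Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, 939--945.

\bibitem{Wo} G.~Wolfovitz, {\em $K_4$-free graphs without large induced triangle-free subgraphs}, Combinatorica \textbf{33} (2013), 623--631.

\end{thebibliography}
\end{document}
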